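\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}

\theoremstyle{plain}
\newtheorem*{statement}{Main result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Ld}{L^{2}(\sigma;\R^{d})}
\newcommand{\pot}{\mathcal{P}}
\newcommand{\Cau}{\mathscr{C}}
\newcommand{\cau}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{\large Decomposition of $L^{2}$-vector fields on surfaces of finite area:
characterization via the angle between the Hardy spaces}}
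\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the boundary of an arbitrary bounded set of finite perimeter in $\R^d$, $d\ge3$, we prove
that the Hardy-Hodge decomposition of $L^2$-vector fields holds if and only if the Riesz
transform of the surface measure is bounded. The same condition is necessary and sufficient for
the decomposition into silent fields. For Ahlfors regular surfaces it amounts to uniform
rectifiability. We also determine how far these sums are from being orthogonal. If the surface is
connected in the measure-theoretic sense, the cosine of the angle between the inner and the outer
Hardy space is comparable to $\inf_{\kappa\in\R}\|\eta-\kappa x\|_{\mathrm{BMO}}$, where $\eta$
is the unit normal. The constants depend on the dimension only. In particular, almost
orthogonality confines the surface to a spherical shell whose relative width is linear in that
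cosine.
\end{abstract}

\section{Introduction}

A vector field on a closed surface can be read as the magnetization of a thin layer. The field is
called silent in a region if its magnetic potential vanishes there. Silent fields are the
obstruction to uniqueness in inverse magnetization problems, and one would like to split them off
from a given field in a stable way. For the boundary of a region $\Omega\subset\R^d$, with surface
measure $\sigma$, the relevant subspaces of $\Ld$ are:
\begin{itemize}
\setlength\itemsep{-2pt}
\item[$D$] the fields that are silent on both sides of the surface;
\item[$I$] the fields that are silent inside and orthogonal to $D$;
\item[$O$] the fields that are silent outside and orthogonal to $D$.
\end{itemize}
A second splitting, the Hardy-Hodge decomposition, uses the Hardy spaces $H_+$ and $H_-$ of
gradients of functions harmonic inside and outside, and the space $D_f$ of divergence-free
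tangent fields.

Baratchart, Gerhards and Kegeles \cite{BGK} proved that on the connected boundary of a bounded
strongly Lipschitz domain there are orthogonal sums
\begin{equation}\label{eq:orth}
\Ld=I\oplus H_-\oplus D=H_+\oplus O\oplus D
\end{equation}
and topological direct sums
\begin{equation}\label{eq:skew}
\Ld=H_++H_-+D_f,\qquad \Ld=I+O+D .
\end{equation}
They also showed that $D=D_f$, and that the sums \eqref{eq:skew} are orthogonal only on spheres.
Their proof inverts layer potentials in $L^2$, which is where the Lipschitz hypothesis is needed.
The versions in $L^p$ \cite{BDQ,BPT}, the extension to the Helmholtz equation \cite{BHV} and the
recent application to field separation \cite{HGR} also concern Lipschitz surfaces.

We address two questions: on which surfaces do the sums \eqref{eq:skew} hold, and what determines
the angle between the summands? For holomorphic Hardy spaces on a rectifiable Jordan curve, David
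\cite{Da84} answered the first question: the curve must be Ahlfors regular. In higher dimensions,
the closest results we know of concern Clifford-analytic Hardy spaces. Hofmann, Marmolejo-Olea,
Mitrea, P\'erez-Esteva and Taylor \cite{HMMPT} decompose $L^2$ into these spaces on uniformly
rectifiable domains, and characterize spheres and planes among chord-arc surfaces by
orthogonality. For smooth surfaces through infinity, Semmes \cite{Se} showed that they are almost
orthogonal exactly when the normal is small in BMO. Bounds for the related singular integrals on
nearly flat surfaces, linear in that norm up to logarithms, are given in \cite{M5}; see also
\cite{HMT}. The spaces $H_\pm$ are proper subspaces of the Clifford-analytic ones, so a hypothesis
on their angle carries less information. Also, the normal of a sphere is not small in BMO.

We only assume that the surface has finite area. In this generality we define $H_\pm$, as in the
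planar problem, to be the closures of the harmonic gradients that are continuous across the
surface (Definition \ref{def:hardy}). With $\eta$ the outer unit normal, put
\[
\gamma(\Omega)=\sup_{f\in H_+\setminus\{0\},\ g\in H_-\setminus\{0\}}
\frac{|\langle f,g\rangle|}{\|f\|\,\|g\|},
\qquad
\delta(\Omega)=\inf_{\kappa\in\R}\|\eta-\kappa x\|_{\mathrm{BMO}(\sigma)} .
\]
Both numbers lie in $[0,1]$ and are invariant under similarities. The second one measures the
deviation of the surface from a sphere.

\begin{statement}
Let $\Omega\subset\R^d$, $d\geq3$, be a bounded set of positive volume and finite perimeter.
Then $D=D_f$ and \eqref{eq:orth} holds (Theorem \ref{thm:orth}). Moreover:
\begin{enumerate}[\rm(i)]
\item Each of the sums \eqref{eq:skew} holds if and only if the Riesz transform is bounded on
$L^2(\sigma)$, that is, if and only if $\sigma$ satisfies the geometric condition
\eqref{eq:carleson} below. For Ahlfors regular $\sigma$ this means uniform rectifiability
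(Theorem \ref{thm:skew}).
\item If $\Omega$ is a two-sided NTA domain, the condition reduces to
$\sigma(B(x,r))\le Cr^{d-1}$. When it holds, $H_\pm$ are the Hardy spaces defined by
nontangential maximal functions (Theorem \ref{thm:nta}).
\item The sums \eqref{eq:skew} are orthogonal if and only if $\Omega$ is a ball
(Theorem \ref{thm:ball}). If $\Omega$ is bounded by a Jordan surface, then
\begin{equation}\label{eq:main}
C_d^{-1}\,\delta(\Omega)\le\gamma(\Omega)\le C_d\,\delta(\Omega),
\end{equation}
where $C_d$ depends only on $d$ (Theorems \ref{thm:lower} and \ref{thm:upper}). The spaces $I$
and $O$ make the same angle as $H_+$ and $H_-$.
\end{enumerate}
\end{statement}

The Jordan condition (Definition \ref{def:jordan}) is the measure-theoretic form of the
connectedness assumed in \cite{BGK}, and \eqref{eq:main} is false without it. Thus the statement
contains the main result of \cite{BGK}. To our knowledge \eqref{eq:main} is new even for smooth
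surfaces. Its constant comes from compactness arguments and is not explicit. With our definition
of $H_\pm$ the sums \eqref{eq:orth} are a matter of duality; their counterpart for nontangential
Hardy spaces is part (ii). The passage from the Riesz transform to geometry in (i) is due to
Nazarov, Tolsa and Volberg \cite{NToV} and to D\k{a}browski and Tolsa \cite{DT}. It is not used
in (ii) or (iii).

Section \ref{sec:prelim} fixes notation and collects facts on potentials. Sections \ref{sec:orth}
and \ref{sec:skew} treat the decompositions, using a Cauchy integral in place of the inversion of
layer potentials. Sections \ref{sec:sphere} and \ref{sec:near} prove (iii). The main difficulty
there is that no lower bound on the density of $\sigma$ is available at the outset.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Conventions}

Throughout, $d\ge3$ and $n=d-1$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on
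$d$, and $a\approx b$ if also $b\lesssim a$. For vectors, $a\wedge b$ is the matrix
$ab^{t}-ba^{t}$.

The set $\Omega$ is bounded, has positive volume and finite perimeter, and $\chi$ is its indicator
function. Sets that differ by a Lebesgue null set are identified. The surface measure $\sigma$ is
the restriction of $\Hn$ to the reduced boundary $\partial^*\Omega$, so that
$\nabla\chi=-\eta\sigma$. We put $\Sigma=\supp\sigma$. The basic theory of such sets is used
freely; see \cite[ch.~3]{AFP}.

\begin{defn}\label{def:jordan}
We say that $\Omega$ is bounded by a \emph{Jordan surface} if the only bounded sets $U$ of finite
perimeter with $\Hn(\partial^*U\setminus\partial^*\Omega)=0$ are $\emptyset$ and $\Omega$.
\end{defn}

This property is taken from the study of simple sets in \cite{ACMM}. It holds whenever $\Omega$
and its complement agree a.e.\ with connected open sets, because the indicator of $U$ is then
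constant on each of them.

For a ball $B$ centered on $\Sigma$ we put $w_B=\fint_Bw\,d\sigma$. The BMO norm is
$\|w\|_*=\sup_B\fint_B|w-w_B|\,d\sigma$, the supremum being over all such balls. A measure $\mu$
is Ahlfors regular if $\mu(B(x,r))$ is comparable to $r^n$ for $x\in\supp\mu$ and $r$ up to the
diameter of the support. It is uniformly rectifiable if, in addition, a fixed proportion of the
mass of each such ball lies in the image of an $n$-dimensional ball of radius $r$ under a map with
fixed Lipschitz constant.

\paragraph{Angles.}
Let $M_1,M_2$ be nonzero closed subspaces of a Hilbert space, with trivial intersection and dense
sum, and let $\gamma$ be the cosine of their angle. Then $M_1+M_2$ is the whole space if and only
if $\gamma<1$. In that case the projection $Q$ onto $M_1$ along $M_2$ satisfies the elementary
relations
\begin{equation}\label{eq:angle}
\|Q\|=(1-\gamma^2)^{-1/2},\qquad \|Q-Q^\star\|=\gamma\|Q\|,\qquad
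\|2Q-1\|^2\le\frac{1+\gamma}{1-\gamma}.
\end{equation}

\subsection{Potentials}

Let $\omega_d$ be the area of the unit sphere, $\Phi(x)=-|x|^{2-d}/((d-2)\omega_d)$, and
$k(x)=\nabla\Phi(x)=x/(\omega_d|x|^d)$.

\paragraph{The Riesz transform.}
For $g\in L^1(\sigma)$ put
\[
R_\eps g(x)=\int_{|x-y|>\eps}k(x-y)g(y)\,d\sigma(y),\qquad Rg=\lim_{\eps\to0}R_\eps g .
\]
The limit exists $\sigma$-a.e.\ because $\partial^*\Omega$ is rectifiable \cite[ch.~20]{Mat}. By
the Banach--Steinhaus theorem, $R$ is therefore continuous from $L^1(\sigma)$ to the topology of
convergence in measure. We write $\|R\|\in[0,\infty]$ for its norm from $L^2(\sigma)$ to $\Ld$.

A function $F\in L^1_{\rm loc}(\R^d)$ has inner trace $F_i(x)$ and outer trace $F_o(x)$ at
$x\in\partial^*\Omega$ if, as $r\to0$, the functions $z\mapsto F(x+rz)$ converge in
$L^1_{\rm loc}(\R^d)$ to the function equal to $F_i(x)$ for $z\cdot\eta(x)<0$ and to $F_o(x)$ for
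$z\cdot\eta(x)>0$. Since $\chi$ has traces $1$ and $0$, the inner trace depends only on the values
of $F$ in $\Omega$, and the outer trace only on those outside. The next lemma is a variant of the
jump formulas of \cite{To}. It is proved in Appendix \ref{app}, as is the one after it.

\begin{lem}\label{lem:jump}
For $g\in L^1(\sigma)$, the field $k*(g\sigma)$ has inner trace $Rg-\frac12g\eta$ and outer trace
$Rg+\frac12g\eta$ at $\sigma$-a.e.\ point.
\end{lem}

\begin{lem}\label{lem:schur}
Let $T$ be a finite sum of operators $g\mapsto\varphi R_j(\psi g)$, where $R_j$ is a component of
$R$ and $\varphi,\psi$ are bounded. Let $t(x,y)$ be its kernel, and assume that $T$ is bounded on
$L^2(\sigma)$. Let $m$ be smooth off the origin and homogeneous of degree $a\ge2$. Then, for every
ball $B$ of radius $r$, the integral operator with kernel $m(x-y)t(x,y)$ has norm at most
$C_mr^a\|T\|$ on $L^2(\sigma|_B)$.
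\end{lem}

Since $\sum_j\omega_dz_j|z|^{d-2}k_j(z)=1$, Lemma \ref{lem:schur} contains David's growth estimate
\cite{Da91}:
\begin{equation}\label{eq:growth}
\sigma(B(x,r))\lesssim\|R\|\,r^n\qquad(x\in\R^d,\ r>0).
\end{equation}
Put $\beta(x,r)^2=\inf_Lr^{-n-2}\int_{B(x,r)}\dist(y,L)^2d\sigma(y)$, where $L$ runs over
hyperplanes. Let $N(\sigma)\in(0,\infty]$ be the least $N$ such that, for all balls $B$, with
radius $r_B$,
\begin{equation}\label{eq:carleson}
\sigma(B)\le Nr_B^n,\qquad
\int_B\int_0^{r_B}\beta(x,r)^2\,\frac{\sigma(B(x,r))}{r^n}\,\frac{dr}r\,d\sigma(x)
\le N^2\sigma(B).
\end{equation}
We quote the following results. In (c) and (d), the constants in the conclusions depend only on
those in the hypotheses.

\begin{thm}\label{thm:known}
\begin{enumerate}[\rm(a)]
\item {\rm\cite{NTV}} If $\sigma(B(x,r))\le\theta r^n$ for all balls, then
$\|\sup_\eps|R_\eps g|\|\lesssim(\theta+\|R\|)\|g\|$.
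\item {\rm\cite[thm.~1.2]{DT}} It holds that $\sup_\eps\|R_\eps\|\approx N(\sigma)$. If $\sigma$
is Ahlfors regular, this number is finite if and only if $\sigma$ is uniformly rectifiable
{\rm\cite{DS,NToV}}.
\item {\rm\cite{Da91,DS}} Let $\mu$ be a uniformly rectifiable $n$-dimensional measure in any
Euclidean space. For every odd kernel that is smooth off the origin and homogeneous of degree
$-n$, the maximal singular integral is bounded on $L^s(\mu)$, $1<s<\infty$.
\item {\rm\cite{DJ}} Let $\sigma$ be Ahlfors regular. If every ball of radius
$r\le\operatorname{diam}\Sigma$ centered on $\Sigma$ contains two balls of radius $cr$ in
different components of $\R^d\setminus\Sigma$, then $\sigma$ is uniformly rectifiable.
\end{enumerate}
\end{thm}

By \eqref{eq:growth}, (a) and Fatou's lemma, $\|R\|\approx\sup_\eps\|R_\eps\|$. If this is finite,
then $R_\eps\to R$ strongly, so the components of $R$ are skew-adjoint.

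\paragraph{The scalar potential.}
For $f\in\Ld$ put
\[
\pot f(x)=\int k(y-x)\cdot f(y)\,d\sigma(y)=-\Phi*\dv(f\sigma)(x).
\]
This is a locally integrable function on $\R^d$. We call $f$ silent inside, or outside, if
$\pot f$ vanishes a.e.\ in $\Omega$, or in its complement. The spaces $D$, $I$, $O$ are then
defined as in the introduction. By Lemma \ref{lem:jump},
\begin{equation}\label{eq:jumpP}
(\pot f)_i-(\pot f)_o=\eta\cdot f .
\end{equation}

\paragraph{The Cauchy integral.}
The vector part of the Cauchy--Clifford integral of $f$ is
\[
\Cau f(x)=-\int\big[k(x-y)\wedge\eta(y)+k(x-y)\cdot\eta(y)\big]f(y)\,d\sigma(y).
\]
Let $\cau f$ be its principal value on the surface. From Lemma \ref{lem:jump} and the definition,
\begin{equation}\label{eq:jumpC}
(\Cau f)_i=\cau f+\tfrac12f,\qquad(\Cau f)_o=\cau f-\tfrac12f,\qquad\cau(g\eta)=-Rg .
\end{equation}
A compactly supported field $F$ satisfies
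\begin{equation}\label{eq:helm}
F_j=k_j*\dv F+\sum_lk_l*(\partial_lF_j-\partial_jF_l)
\end{equation}
in the sense of distributions. For $F=\chi\nabla u$, with $u$ smooth, this reads
\begin{equation}\label{eq:cauchy}
\Cau(\nabla u)=\chi\nabla u-k*(\chi\Delta u).
\end{equation}
By mollification, \eqref{eq:cauchy} remains true if $u\in C^1(\R^d)$ and $\Delta u$ is bounded.

\section{Orthogonal decompositions of fields}\label{sec:orth}

\begin{defn}\label{def:hardy}
For $\rho$ bounded with compact support, the field $k*\rho=\nabla(\Phi*\rho)$ is continuous on
$\R^d$. The space $H_+$ is the closure in $\Ld$ of these fields with $\rho=0$ in $\Omega$. The
space $H_-$ is the closure of those with $\rho=0$ outside $\Omega$. The space $D_f$ consists of
the fields $f$ with $f\cdot\eta=0$ and $\langle f,\nabla\varphi\rangle=0$ for all smooth
$\varphi$.
\end{defn}

Both Hardy spaces are nonzero: $H_+$ contains the constants, and $H_-$ contains $k*\chi$, whose
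flux is $|\Omega|$. We write $G=D^\perp$, and $\nabla_T$ for the tangential gradient.

\begin{thm}\label{thm:orth}
The orthogonal sums \eqref{eq:orth} hold, $D=D_f$, and $H_++H_-$ is dense in $G$. The space $G$
contains all normal fields and the tangential gradients of all Lipschitz functions.
\end{thm}

\begin{proof}
Fubini's theorem gives $\langle f,k*\rho\rangle=\int\rho\,\pot f\,dx$. Hence $H_+^\perp$ is the
space of fields silent outside, and $H_-^\perp$ is the space of fields silent inside. This proves
\eqref{eq:orth} and the density.

Next, $\pot f=0$ if and only if $\dv(f\sigma)=0$, and then $f$ is tangent by \eqref{eq:jumpP}.
Thus $D=D_f$, and $G$ contains the normal fields and the fields $\nabla_T\varphi$ with $\varphi$
smooth. If $\varphi$ is only Lipschitz, the tangential gradients of its mollifications are bounded
and converge weakly to $\nabla_T\varphi$ on every $C^1$ hypersurface. Countably many of these
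carry $\sigma$, so $\nabla_T\varphi\in G$.
\end{proof}

\section{Skew-orthogonal decompositions of fields}\label{sec:skew}

\subsection{A necessary and sufficient condition}

The following lemma needs no norm estimate for $\cau$.

\begin{lem}\label{lem:eigen}
For $f\in H_\pm$ we have $\cau f=\pm\frac12f$. In particular, $H_+\cap H_-=\{0\}$.
\end{lem}

\begin{proof}
Let $f=k*\rho$. If $\rho=0$ in $\Omega$, then $\Cau f=0$ outside $\Omega$ by \eqref{eq:cauchy}. If
$\rho=0$ outside $\Omega$, then $\Cau f=0$ in $\Omega$. In both cases \eqref{eq:jumpC} gives the
claim. It extends to the closures, because $\cau$ is continuous from $\Ld$ to convergence in
measure.
\end{proof}

\begin{thm}\label{thm:skew}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\setlength\itemsep{-2pt}
\item $\Ld=H_++H_-+D_f$;
\item $\Ld=I+O+D$;
\item $\gamma(\Omega)<1$;
\item $\|R\|<\infty$;
\item $N(\sigma)<\infty$.
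\end{enumerate}
If $\sigma$ is Ahlfors regular, they hold if and only if $\sigma$ is uniformly rectifiable. When
they hold, both sums are topological direct sums, the projection of $G$ onto $H_+$ along $H_-$ is
$Q=\frac12+\cau$, and $\gamma=\gamma(\Omega)$ satisfies
\begin{equation}\label{eq:Rnorm}
\|R\|\le\frac12\sqrt{\frac{1+\gamma}{1-\gamma}},\qquad
(1-\gamma)^{-1/2}\approx\|R\|\approx N(\sigma).
\end{equation}
In all cases, the cosine of the angle between $I$ and $O$ equals $\gamma$.
\end{thm}

\begin{proof}
The spaces $H_\pm$ have trivial intersection and dense sum in $G$. Hence so do their orthogonal
complements $O$ and $I$ in $G$. In particular (a) is equivalent to (c). A bounded operator $Q$ on
$G$ projects onto $H_+$ along $H_-$ exactly when $Q^\star$ projects onto $I$ along $O$. So (a) is
equivalent to (b), and the two cosines agree by \eqref{eq:angle}; if (a) fails, both equal $1$.

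Assume (c). Lemma \ref{lem:eigen} gives $Q=\frac12+\cau$ on $G$. For $g\in L^2(\sigma)$ we have
$g\eta\in G$, so $-2Rg=(2Q-1)(g\eta)$ by \eqref{eq:jumpC}. With \eqref{eq:angle} this proves (d)
and the first part of \eqref{eq:Rnorm}.

Assume (d). Then $\frac12\le\|\cau\|\lesssim\|R\|$. For $h_\pm\in H_\pm$,
\[
\|h_+\|=\|(\tfrac12+\cau)(h_++h_-)\|\lesssim\|R\|\,\|h_++h_-\| .
\]
This gives (c) and $(1-\gamma^2)^{-1/2}\lesssim\|R\|$. The remaining assertions follow from
Theorem \ref{thm:known}(b).
\end{proof}

\subsection{Nontangential Hardy spaces}

In this subsection constants may depend on $\Omega$, which is a two-sided NTA domain \cite{JK} of
finite perimeter. Thus $\Omega$ and $\Omega^o=\R^d\setminus\overline\Omega$ have the same
boundary, and each has two properties. First, it contains a ball of radius $cr$ in every ball of
radius $r\le\operatorname{diam}\Omega$ centered on the boundary. Second, any two of its points
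$y,z$ are joined in it by a curve of length at most $C|y-z|$ whose points $p$ satisfy
$\dist(p,\partial\Omega)\ge c\min(|p-y|,|p-z|)$. The first property implies that
$\Sigma=\partial\Omega$, that $\sigma=\Hn|_{\partial\Omega}$, and that $\sigma(B(x,r))\ge cr^n$
for such balls.

Let $\Gamma_a(x)=\{y\in\Omega:|y-x|<(1+a)\dist(y,\Sigma)\}$. Let $H^{\rm nt}_+$ be the space of
a.e.\ nontangential limits of gradients $\nabla u$, where $u$ is harmonic in $\Omega$ and
$\sup_{\Gamma_a(\cdot)}|\nabla u|\in L^2(\sigma)$. Define $H_-^{\rm nt}$ likewise in $\Omega^o$,
with $u$ vanishing at infinity.

\begin{thm}\label{thm:nta}
The space $\Ld$ is the topological direct sum of $H_+^{\rm nt}$, $H^{\rm nt}_-$ and $D_f$ if and
only if $\sigma(B(x,r))\le Cr^n$ for all balls. In this case $H^{\rm nt}_\pm=H_\pm$, and all of
\eqref{eq:orth} and \eqref{eq:skew} hold.
\end{thm}

\begin{proof}
The fields $k*\rho$ that generate $H_\pm$ belong to $H_\pm^{\rm nt}$. So a topological direct sum
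forces $\gamma<1$, and the growth bound follows from Theorem \ref{thm:skew} and
\eqref{eq:growth}.

Conversely, assume the growth bound. By Theorem \ref{thm:known}(d),(c), $\sigma$ is uniformly
rectifiable and $\|R\|<\infty$. It remains to identify the Hardy spaces. We use three facts from
\cite[secs.~2.1, 2.3, 3.2--3.4]{HMT}. Square integrability of the nontangential maximal function
does not depend on $a$. The divergence theorem holds for fields with integrable divergence, square
integrable maximal function and a.e.\ nontangential limits. Finally, for $f\in\Ld$ the field
$\Cau f$ has square integrable maximal function and the nontangential limits \eqref{eq:jumpC}.

Let $f\in H_+$. By \eqref{eq:cauchy}, $\Cau f$ is a locally uniform limit of harmonic gradients in
$\Omega$, hence a harmonic gradient. Its limit is $f$ by Lemma \ref{lem:eigen}. So
$f\in H_+^{\rm nt}$.

Let now $f\in H_+^{\rm nt}$ be the limit of $\nabla u$. The divergence theorem and
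\eqref{eq:helm} give $\Cau f=\chi\nabla u$, so $\cau f=\frac12f$. If we show that $f\in G$, then
$f=Qf\in H_+$.

Take $a$ large and put $F_\lambda=\{x\in\Sigma:\sup_{\Gamma_a(x)}|\nabla u|\le\lambda\}$. The
curves above that join a point of $\Gamma_1(x)$ to a point of $\Gamma_1(y)$ stay in
$\Gamma_a(x)\cup\Gamma_a(y)$. Therefore $u$ is $C\lambda$-Lipschitz on
$\bigcup_{x\in F_\lambda}\Gamma_1(x)$. Let $u_\lambda$ be a $C\lambda$-Lipschitz extension from
this set to $\R^d$. At almost every $x\in F_\lambda$, the field $\nabla u$ has the nontangential
limit $f(x)$ and $\Sigma$ has a tangent plane. For $y\in F_\lambda$ with $r=|x-y|$ small, shift
$x$ and $y$ by $-\eps r\eta(x)$. The new points lie in $\Gamma_1(x)$ and $\Gamma_1(y)$, and the
segment between them lies in a cone at $x$ whose aperture depends only on $\eps$. Hence
\[
u_\lambda(y)-u_\lambda(x)=f(x)\cdot(y-x)+o(r)+O(\lambda\eps r).
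\]
As $\eps>0$ is arbitrary, $\nabla_Tu_\lambda$ equals the tangential part $f_T$ of $f$ a.e.\ on
$F_\lambda$. Thus
\[
\|\nabla_Tu_\lambda-f_T\|^2\le C\lambda^2\sigma(\Sigma\setminus F_\lambda)
+2\int_{\Sigma\setminus F_\lambda}|f|^2d\sigma\longrightarrow0\qquad(\lambda\to\infty),
\]
and $f\in G$ by Theorem \ref{thm:orth}.

The outer space is treated in the same way, with $-\Cau f$ in place of $\Cau f$. Here one uses
that a gradient of size $O(|x|^{1-d})$ has a potential vanishing at infinity. One also uses
\eqref{eq:helm} for $F=(1-\chi)\nabla u$, which is valid because the difference of its two sides
is harmonic in $\R^d$ and tends to zero.
\end{proof}

\begin{rem}
Without a connectivity assumption, $H^{\rm nt}_+$ can be too large. Remove the closed triangle
$\Delta$ with vertices $(0,0)$, $(2,\pm1)$ from $(0,3)\times(-3,3)$, and let $\Omega$ be the
product of the remaining set with $(0,1)^{d-2}$. The polar angle $u$ about $(1,0)$ is
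single-valued and harmonic in $\Omega$, with bounded gradient. The unit field $f$ that circulates
along $\partial\Delta\times(0,1)^{d-2}$ lies in $D$, yet $\langle\nabla u,f\rangle=2\pi$. This is
why we use Definition \ref{def:hardy} in general.
\end{rem}

\section{Limiting case---the sphere}\label{sec:sphere}

Assume that $\|R\|<\infty$. The operator $\cau-\cau^\star$, an analogue of the Kerzman--Stein
operator \cite{KS}, has the kernel
\begin{equation}\label{eq:KS}
k(x-y)\wedge\big(\eta(x)-\eta(y)\big)-k(x-y)\cdot\big(\eta(x)+\eta(y)\big).
\end{equation}
By Lemma \ref{lem:eigen}, $\langle(\cau-\cau^\star)f,g\rangle=\langle f,g\rangle$ for $f\in H_+$
and $g\in H_-$. Hence
\begin{equation}\label{eq:gammaKS}
\gamma(\Omega)\le\|\cau-\cau^\star\|.
\end{equation}
In the other direction, the angle controls the function
\[
b(x,y)=\big(\eta(x)+\eta(y)\big)\cdot(x-y).
\]
The identity $b=0$ expresses that the double layer potential is self-adjoint, and is the basis of
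the characterizations of spheres in \cite{HMMPT,BGK}.

\begin{lem}\label{lem:b}
If $\gamma=\gamma(\Omega)\le\frac12$, then for every ball $B$ of radius $r$,
\[
\sigma(B)\lesssim r^n,\qquad\int_B\int_Bb^2\,d\sigma\,d\sigma\lesssim\gamma^2r^{2d}.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:growth} and \eqref{eq:Rnorm}. Let
$Tg=\eta\cdot Rg+\sum_jR_j(\eta_jg)$; its kernel is $b(x,y)/(\omega_d|x-y|^d)$. Since
$Q(g\eta)=\frac12g\eta-Rg$, we have
$\langle Tg,h\rangle=-\langle(Q-Q^\star)(g\eta),h\eta\rangle$. So $\|T\|\le2\gamma$ by
\eqref{eq:angle}. By Lemma \ref{lem:schur}, the operator with kernel $b$ has norm
$\lesssim\gamma r^d$ on $L^2(\sigma|_B)$. Its rank is at most $2d+2$, so its Hilbert--Schmidt norm
obeys the same bound.
\end{proof}

We call a set \emph{round} if it is a ball, the complement of a ball, or a half-space. The
function $b$ also vanishes on cylinders and on the boundaries of slabs, and these have to be
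excluded in the next proof.

\begin{lem}\label{lem:round}
If $\gamma(\Omega_j)\to0$, then a subsequence of the $\Omega_j$ converges in $L^1_{\rm loc}$ to a
set $E$. If $E$ and its complement both have positive volume, then $E$ is round, and the surface
measures $\sigma_j$ converge weakly to the surface measure $\sigma_E$.
\end{lem}

\begin{proof}
The bound $\sigma_j(B(x,r))\lesssim r^n$ gives the compactness. Let $V_j$ be the image of
$\sigma_j$ under $x\mapsto(x,\eta_j(x))\in\R^d\times\mathbb S^{n}$. We may assume that $V_j\to V$
and $\sigma_j\to\mu$ weakly. Then $\mu\ge\sigma_E$, $\mu(B(x,r))\lesssim r^n$, and $X=\supp\mu$ is
the projection of $\supp V$. By Lemma \ref{lem:b},
\begin{equation}\label{eq:varifold}
(v+v')\cdot(x-x')=0\qquad\text{for }(x,v),(x',v')\in\supp V .
\end{equation}
We must show that $E$ is round and that $\mu=\sigma_E$.

\emph{Step 1: $X$ lies in a hyperplane $L$.} Then $E$ is a half-space and $\mu=\vartheta\Hn|_L$,
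with $\vartheta\geq1$ bounded. For a function $g$ and a field $\psi$, both Lipschitz with compact
support, the Riesz transform of $\sigma_j$ satisfies
\[
\langle Rg,\psi\rangle=\frac12\iint k(x-y)\cdot\big(\psi(x)g(y)-\psi(y)g(x)\big)
\,d\sigma_j(x)\,d\sigma_j(y).
\]
The integrand is $O(|x-y|^{1-n})$, so the growth bound lets us pass to the limit. Let $R_L$ be the
Riesz transform of $\Hn|_L$; then $2R_L$ is an isometry in $L^2$. Using \eqref{eq:Rnorm} we obtain
\[
\frac14\int_Lg^2\vartheta^2\le\int_L|R_L(g\vartheta)|^2\vartheta\le\frac14\int_Lg^2\vartheta .
\]
Hence $\vartheta=1$.

\emph{Step 2: otherwise $X$ is a sphere or a cylinder.} After a translation, $\supp V$ contains
$(0,v_0)$ and points $(x_l,v_l)$ such that $x_1,\dots,x_d$ is a basis. For $(x,v)\in\supp V$,
subtracting two instances of \eqref{eq:varifold} gives
$v\cdot x_l=(v_l-v_0)\cdot x-v_l\cdot x_l$. So $v=v(x)=Ax+v_0$ for a fixed matrix $A$. It follows
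that $-\nabla\chi_E=\lim\eta_j\sigma_j=v\mu$ with $|v|=1$ on $X$. Therefore $\mu=\sigma_E$.

The polynomial $q(x)=(Ax+2v_0)\cdot x$ vanishes on $X$. Then \eqref{eq:varifold} says that
$Ax\cdot y=Ay\cdot x$ on $X$, so $A$ is symmetric and $\nabla q=2v\neq0$ on $X$. Near a point of
$X$, the set $\{q=0\}$ is thus a smooth hypersurface. The function $\chi_E$ is constant on either
side of it, with different values. So $X$ is open in $\{q=0\}$. Differentiating $|v|^2=1$ along
$X$ gives $Av(x)=\lambda(x)v(x)$ with $\lambda(x)\in\R$. For $x\in X$,
\[
1-v\cdot v_0=v\cdot Ax=\lambda(x)\,v\cdot x,\qquad
1-v\cdot v_0=-v_0\cdot Ax=\lambda(0)\,v\cdot x .
\]
Whether or not $v(x)=v_0$, we conclude that $\lambda(x)=\lambda(0)=:\lambda$. Let $\Pi$ be the
orthogonal projection onto this eigenspace of $A$, and let $m\ge1$ be its rank. The eigenspace
contains $Ax=v-v_0$ for all $x\in X$, and $X$ spans $\R^d$. So $A=\lambda\Pi$. Also $\lambda\ne0$,
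since $X\not\subset v_0^\perp$. Consequently $\{q=0\}=\{|\lambda\Pi x+v_0|=1\}$. This set is
connected if $m\geq2$ and consists of two hyperplanes if $m=1$. In either case it equals $X$, and
$E=\{q<0\}$. If $m=d$, we are done.

\emph{Step 3: $m<d$ is impossible.} After a similarity, $X=\{|x'|=1\}$ with
$x'=(x_1,\dots,x_m)$. Let $\rho_1$ and $\rho_2$ be bounded, with compact supports in $E$ and in its
complement. The fields $k*(\rho_1\chi_j)\in H_-(\Omega_j)$ and
$k*(\rho_2(1-\chi_j))\in H_+(\Omega_j)$ converge uniformly, and they are uniformly
$O((1+|z|)^{-n})$. So $k*\rho_1$ and $k*\rho_2$ are orthogonal in $L^2(\mu)$. Taking radial bumps
around $0$ and around $y$ gives
\[
\int z\cdot k(z-y)\,d\tau(z)=0\qquad(|y'|>1),\qquad\text{where }\tau=|z|^{-d}\mu .
\]
The measure $\tau$ is finite. For $t\ge1$ and $|y'|>1$,
\[
\frac d{dt}\int\Phi(z/t-y)\,d\tau(z)=-t^{n-2}\int z\cdot k(z-ty)\,d\tau(z)=0 .
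\]
Comparing $t=1$ with $t\to\infty$ shows that $W=\Phi*\tau-\tau(X)\Phi$ vanishes for $|x'|>1$. The
function $W$ is continuous off the origin, harmonic off $X\cup\{0\}$, and tends to zero at
infinity. The maximum principle in $\{|x'|<1,\ x_d>1\}$ gives
$|W|\le Ce^{-\sqrt m\,x_d}\prod_{l\le m}\cos x_l$ there. Now test $\Delta W=\tau$ with a fixed bump
centered at $(1,0,\dots,0,s)$. We get $s^{-d}\le Ce^{-s}$ for large $s$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ball}
We have $\gamma(\Omega)=0$ if and only if $\Omega$ is a ball. In this case $I=H_+$ and $O=H_-$.
\end{thm}

\begin{proof}
If $\gamma(\Omega)=0$, apply Lemma \ref{lem:round} to a constant sequence. On a sphere the kernel
\eqref{eq:KS} vanishes, so $\gamma=0$ by \eqref{eq:gammaKS}. Then $G=H_+\oplus H_-$, and the last
claim follows from \eqref{eq:orth}.
\end{proof}

\section{Surfaces close to a sphere}\label{sec:near}

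\subsection{From the angle to the shape}

The aim of this subsection is the first inequality in \eqref{eq:main}.

\begin{thm}\label{thm:lower}
If $\Omega$ is bounded by a Jordan surface, then $\delta(\Omega)\lesssim\gamma(\Omega)$.
\end{thm}

We first show that $\sigma$ is Ahlfors regular when $\gamma$ is small. After that, Lemma
\ref{lem:b} yields a decay estimate of Campanato type for the oscillation of the normal. Put
\[
\alpha_E(x,r)=\frac{|E\cap B(x,r)|}{|B(x,r)|},\qquad J=\big[\tfrac14,\tfrac34\big].
\]

\begin{lem}\label{lem:repel}
There is $\gamma_0>0$, depending only on $d$, with the following property. If
$\gamma(\Omega)\le\gamma_0$ and $\alpha_\Omega(x,2r)\in J$, then
\[
\alpha_\Omega(x,r)=\tfrac14\ \Rightarrow\ \alpha_\Omega(x,\tfrac r2)<\tfrac14,\qquad
\alpha_\Omega(x,r)=\tfrac34\ \Rightarrow\ \alpha_\Omega(x,\tfrac r2)>\tfrac34 .
\]
\end{lem}

\begin{proof}
Otherwise, rescaling and Lemma \ref{lem:round} produce a round set $E$ for which
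$\alpha=\alpha_E(0,\cdot)$ satisfies
\[
\alpha(1)=\tfrac14\le\min\{\alpha(\tfrac12),\alpha(2)\}\qquad\text{or}\qquad
\alpha(1)=\tfrac34\ge\max\{\alpha(\tfrac12),\alpha(2)\}.
\]
Passing to the complement exchanges the two cases, so we may assume that $E$ is convex. In the
first case, $\alpha(1/s)^{1/d}$ is a multiple of $|B(0,1)\cap sE|^{1/d}$. By the Brunn--Minkowski
inequality it is concave in $s\in[\frac12,2]$, and hence constant. In the second case $0\in E$, so
$\alpha$ is nonincreasing. In both cases $\alpha$ is constant on $[\frac12,1]$.

Thus $E$ covers the same proportion, $\frac14$ or $\frac34$, of each sphere $|x|=r$ with
$\frac12<r<1$. Write $E=\{a|x|^2+v\cdot x+c<0\}$. Then $ar+c/r$ must be constant, so $a=c=0$. But
then the proportion is $\frac12$.
\end{proof}

\begin{lem}\label{lem:regular}
Let the sets $\Omega_j$ be bounded by Jordan surfaces, with $\gamma(\Omega_j)\to0$. After applying
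similarities and passing to a subsequence, $\Omega_j\subset B(0,2)$, the sets $\Omega_j$ converge
in $L^1$ to the unit ball $\mathbb B$, and $\sigma_j\to\sigma_{\mathbb B}$ weakly. Moreover, with
$c=c(d)>0$,
\begin{equation}\label{eq:density}
c\le\alpha_{\Omega_j}(x,r)\le1-c,\qquad\sigma_j(B(x,r))\approx r^n
\qquad(x\in\Sigma_j,\ 0<r\le5).
\end{equation}
\end{lem}

\begin{proof}
Normalize $\Omega_j$ so that $B(0,1)$ is a largest ball with $\alpha_{\Omega_j}\ge\frac12$. A limit
set $E$ satisfies $\alpha_E(0,1)=\frac12$, and $\alpha_E(x,r)\le\frac12$ for all $x$ and all
$r\ge1$. By Lemma \ref{lem:round} it is a ball, and a fixed similarity turns it into $\mathbb B$.

For a half-space, $\alpha(x,r)\in J$ implies that $\alpha(x,2r)$ lies in the interior of $J$. So
the same holds for $\mathbb B$ at some small radius $r_0=r_0(d)<\frac12$. Write
$\alpha=\alpha_{\Omega_j}$. By uniform convergence, for large $j$ and $|x|\le2$,
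\begin{equation}\label{eq:start}
\alpha(x,r_0)\in J\ \Rightarrow\ \alpha(x,2r_0)\in J ,
\end{equation}
while $\alpha(0,r_0)>\frac34$, and $\alpha(x,r_0)<\frac14$ if $|x|=2$. Fix such a $j$, with
$\gamma(\Omega_j)\le\gamma_0$. Put $r_l=2^{-l}r_0$ and consider the compact set
\[
Z=\{x:\ |x|\le2,\ \alpha(x,r_l)\in J\text{ for all }l\ge0\}.
\]

We claim that every path $p$ in $\{|x|\le2\}$ from $0$ to $\{|x|=2\}$ meets $Z$. We construct
nested parameter intervals $[s_l,t_l]$ on which $\alpha(p(\cdot),r_l)$ stays in $J$, with value
$\frac34$ at $s_l$ and $\frac14$ at $t_l$. The first interval exists by continuity. On
$[s_l,t_l]$ we also have $\alpha(p(\cdot),2r_l)\in J$, by \eqref{eq:start} if $l=0$ and by
nestedness if $l\geq1$. Lemma \ref{lem:repel} gives
\[
\alpha(p(s_l),r_{l+1})>\tfrac34,\qquad\alpha(p(t_l),r_{l+1})<\tfrac14 .
\]
So the next interval exists by continuity as well. A point common to all the intervals is mapped
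into $Z$, which proves the claim.

Hence the component $U$ of $\R^d\setminus Z$ containing $0$ lies in $B(0,2)$. At no point of $Z$
does $\Omega_j$ have density $0$ or $1$. By Federer's theorem \cite[thm.~3.61]{AFP},
$\Hn(Z\setminus\partial^*\Omega_j)=0$. As $\partial U\subset Z$, the set $U$ has finite perimeter
\cite[prop.~3.62]{AFP}, and Definition \ref{def:jordan} gives $U=\Omega_j$. Therefore
$\Sigma_j\subset\partial U\subset Z$, which proves the first part of \eqref{eq:density}. The second
part follows from the relative isoperimetric inequality and Lemma \ref{lem:b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $\delta(\Omega_j)>j\gamma(\Omega_j)$. Then $\gamma(\Omega_j)\to0$, and we normalize
as in Lemma \ref{lem:regular}. By translations tending to zero we also arrange that
$\int x\,d\sigma_j=0$. We show that $\delta(\Omega_j)\lesssim\gamma(\Omega_j)$ for large $j$, and
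drop the index.

Let $B$ be centered on $\Sigma$, with radius $r\le5$. Lemma \ref{lem:b} and \eqref{eq:density}
give
\begin{equation}\label{eq:bavg}
\fint_B\fint_Bb^2\lesssim\gamma^2r^2 .
\end{equation}
Let $w=\eta-\kappa x$ with any $\kappa\in\R$, and let a tilde denote subtraction of the mean over
$B$. The orthogonal projection of $b$ onto the functions with mean zero in each variable is
$\tilde w(y)\cdot\tilde x-\tilde w(x)\cdot\tilde y$. Multiplying by $\tilde y$ and averaging in
$y$, we find
\begin{equation}\label{eq:affine}
\fint_B|M_B\tilde w-A_B\tilde x|^2\lesssim\gamma^2r^4,\qquad
M_B=\fint_B\tilde y\,\tilde y^t,\quad A_B=\fint_B\tilde y\,\tilde w(y)^t .
\end{equation}

\emph{Step 1: the whole surface.} Take $B\supset\Sigma$ and $\kappa=0$. By the divergence theorem,
$\eta_B=0$ and $A_B=(\varrho/d)\mathrm{Id}$, where $\varrho=d|\Omega|/\sigma(\Sigma)\to1$. Also
$M_B\to\mathrm{Id}/d$. So the symmetric matrix $A=M_B^{-1}A_B$ tends to the identity, and
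$\|\eta-Ax\|\lesssim\gamma$. The average of $b$ in $y$ is $\eta(x)\cdot x-\varrho$, so
$\|\eta\cdot x-\varrho\|\lesssim\gamma$. Since $|\eta|=1$, the function
\[
x\cdot(\varrho A^2-A)x=\varrho(|Ax|^2-1)-(Ax\cdot x-\varrho)
\]
has norm $\lesssim\gamma$ in $L^2(\sigma)$. On quadratic forms, these norms converge to the norm of
$L^2(\sigma_{\mathbb B})$. Hence $|\varrho A^2-A|\lesssim\gamma$, and so
$|A-\mathrm{Id}/\varrho|\lesssim\gamma$. From now on $\kappa=1/\varrho$. Then
\begin{equation}\label{eq:global}
\|w\|\lesssim\gamma .
\end{equation}

\emph{Step 2: flatness.} For every $\eps>0$ there is $r_\eps\in(0,1)$ with the following property.
If $j$ is large and $B$ is centered on $\Sigma$ with radius $r\le r_\eps$, then for some unit
vector $e$,
\begin{equation}\label{eq:flat}
\fint_B|\eta-e|^2\le\eps^2,\qquad|(n+2)r^{-2}M_B-\Pi|\le\eps ,
\end{equation}
where $\Pi$ is the projection onto $e^\perp$. Indeed, take any sequence of such balls with
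$j\to\infty$ and $r\to0$, and rescale them to the unit ball. By Lemma \ref{lem:round} and
\eqref{eq:density}, a subsequence of the rescaled sets tends to a round set $E$ with
$c\le\alpha_E(0,s)\le1-c$ for all $s>0$. This is a half-space whose boundary contains $0$. Let $e$
be its normal. The rescaled measures $\sigma$ and $\eta\sigma$ tend weakly to $\sigma_E$ and
$e\sigma_E$. Since $|\eta-e|^2=2-2e\cdot\eta$, both quantities in \eqref{eq:flat} tend to zero.

\emph{Step 3: small balls.} Let $B$ satisfy \eqref{eq:flat}, and let $0<\theta<1$. The matrix
$A'=(n+2)r^{-2}A_B$ satisfies $|A'|\lesssim\|w\|_*/r$. By \eqref{eq:affine} and \eqref{eq:flat},
\[
\fint_B|\Pi\tilde w-A'\tilde x|\lesssim\gamma+\eps\|w\|_* .
\]
For the component along $e$ we use $(\eta(x)+\eta(y))\cdot(\eta(x)-\eta(y))=0$, in the form
\[
2e\cdot\big(w(x)-w(y)\big)=-\kappa\,b(x,y)-\big(\eta(x)+\eta(y)-2e\big)\cdot\big(w(x)-w(y)\big).
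\]
By \eqref{eq:bavg}, \eqref{eq:flat} and the John--Nirenberg inequality, the mean modulus of the
right side over $B\times B$ is $\lesssim\gamma+\eps\|w\|_*$. Restricting both estimates to
$\theta B$ gives
\[
\fint_{\theta B}\fint_{\theta B}|w(x)-w(y)|
\lesssim\theta\|w\|_*+\theta^{-2n}\big(\gamma+\eps\|w\|_*\big).
\]
Choose first $\theta$ and then $\eps$ small. The mean oscillation of $w$ on balls of radius at most
$\theta r_\eps$ is then at most $\frac12\|w\|_*+C\gamma$. On larger balls it is at most $C\gamma$,
by \eqref{eq:global} and \eqref{eq:density}. Here $C$ does not depend on $j$. As $w$ is bounded, we
conclude that $\delta(\Omega_j)\le\|w\|_*\le2C\gamma(\Omega_j)$, a contradiction.
\end{proof}

\subsection{From the shape to the angle}

The converse inequality needs no connectedness.

\begin{thm}\label{thm:upper}
For every $\Omega$ we have $\gamma(\Omega)\lesssim\delta(\Omega)$.
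\end{thm}

Fix $\kappa$ and $\delta>0$ such that $w=\eta-\kappa x$ satisfies $\|w\|_*\le\delta$. We must show
that $\gamma\lesssim\delta$. Since $\gamma\le1$, we may assume that $\delta$ is smaller than a
dimensional constant. Translate so that $\int x\,d\sigma=0$. Then $\fint_\Sigma|w|\le\delta$, so
$\kappa\ne0$, and we dilate so that $|\kappa|=1$. The next two lemmas adapt estimates of Semmes
\cite{Se} for $\kappa=0$.

\begin{lem}\label{lem:ur}
We have $\Sigma\subset B(0,2)$, and $\Omega$ satisfies the bounds \eqref{eq:density}. The measure
$\sigma$ is uniformly rectifiable, with constants depending only on $d$.
\end{lem}

\begin{proof}
Let $B=B(x,r)$ with $x\in\Sigma$ and $r\le\frac18$. Then
$\fint_B|\eta-\eta_B|\le\delta+2r\le\frac12$, so $|\eta_B|\ge\frac12$. Let $v(r)>0$ denote either
$|B\cap\Omega|$ or $|B\setminus\Omega|$. By the divergence theorem, for almost every $r$,
\[
\sigma(B)\le2\Big|\int_B\eta\,d\sigma\Big|\le2v'(r)\lesssim r^n .
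\]
The isoperimetric inequality gives $v^{n/d}\lesssim\sigma(B)+v'\lesssim v'$. So $v\gtrsim r^d$, and
the relative isoperimetric inequality gives $\sigma(B)\gtrsim r^n$.

Since $||x|-1|\le|w(x)|$, at least half of the mass of $\sigma$ lies in $B(0,2)$. Thus
$\sigma(\Sigma)\lesssim1$ and $\int||x|-1|\,d\sigma\lesssim\delta$. For small $\delta$, the lower
bound on $\sigma(B)$ forces $\Sigma\subset B(0,2)$, and \eqref{eq:density} follows. By Ahlfors
regularity, the points of $B$ within distance $tr$ of $\Sigma$ have volume $\lesssim tr^d$. As
$\chi$ is constant on each component of $\R^d\setminus\Sigma$, the volume bounds show that Theorem
\ref{thm:known}(d) applies.
\end{proof}

For a ball $B$ centered on $\Sigma$, define the polynomial
\[
\ell_B(x)=\tfrac\kappa2|x|^2+w_B\cdot x,\qquad\text{so that}\qquad
\nabla\ell_B=\eta-(w-w_B)\quad\sigma\text{-a.e.}
\]

\begin{lem}\label{lem:height}
If $B$ has radius $r$, then $\osc_{B\cap\Sigma}\ell_B\lesssim\delta r$. Moreover,
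$||x|-1|\lesssim\delta$ on $\Sigma$.
\end{lem}

\begin{proof}
Fix $\theta\in(0,\frac12)$. If $\delta$ and $r$ are at most some $r_\theta>0$, there are orthonormal
coordinates $z=(z',z_d)$, centered at the center of $B$, such that
\begin{equation}\label{eq:slab}
\Sigma\cap4B\subset\{|z_d|<\theta r/2\},
\end{equation}
with $\chi=1$ on the part of $4B$ below this slab and $\chi=0$ on the part above. To see this, let
$\delta,r\to0$, rescale $B$ to the unit ball, and let $e_d$ be the direction of $\eta_{5B}$. Then
$\fint_{5B}|\eta-e_d|\to0$. So any limit of the indicators is a nonincreasing function of $z_d$ in
$5B$. The volume bounds in \eqref{eq:density} at the center show that it is the indicator of
$\{z_d<0\}$. The same bounds at the other points of $\Sigma$ give \eqref{eq:slab}.

Let $\Theta$ be the supremum of $r^{-1}\osc_{B\cap\Sigma}\ell_B$ over balls of radius
$r\le r_\theta$. It is finite because $w$ is bounded. Take such a ball and $x,y\in B\cap\Sigma$. Let
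$\varphi\lesssim(\theta r)^{-n}$ be a smooth probability density on $\R^n$ supported in
$\{|z'|<\theta r\}$. Let $\zeta$ be smooth, equal to $1$ on $[-r,r]$ and supported in $(-2r,2r)$.
Put
\[
\varphi_x(z)=\zeta(z_d)\varphi(z'-x'),\qquad
\Psi(z)=(y'-x')\int_0^1\varphi_{x+s(y-x)}(z)\,ds .
\]
These functions are supported in $3B$, and $\varphi_x-\varphi_y=\sum_{l\le n}\partial_l\Psi_l$. By
\eqref{eq:slab}, $\partial_d\Psi=0$ on $\Sigma$. The divergence theorem gives
$\int\varphi_x\eta_d\,d\sigma=1$, and also
$\int(\eta_d\partial_l-\eta_l\partial_d)(\ell_B\Psi_l)\,d\sigma=0$. Summing over $l\le n$,
\[
\Big|\int\ell_B(\varphi_x-\varphi_y)\eta_d\,d\sigma\Big|
\lesssim\sup|\Psi|\int_{3B}|w-w_B|\,d\sigma\lesssim\theta^{-n}\delta r .
\]
On $\Sigma$, the function $\varphi_x$ is supported in $B'=B(x,2\theta r)$, and
$\int\varphi_x\,d\sigma\lesssim1$. Hence
\[
\Big|\ell_B(x)-\int\ell_B\varphi_x\eta_d\,d\sigma\Big|\lesssim\osc_{B'\cap\Sigma}\ell_B
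\le2\theta r\,\Theta+4\theta r|w_B-w_{B'}| ,
\]
and likewise for $y$. Since $|w_B-w_{B'}|\lesssim\theta^{-n}\delta$, we obtain
$\Theta\lesssim\theta\Theta+\theta^{-n}\delta$. A small dimensional $\theta$ gives
$\Theta\lesssim\delta$.

For balls of radius $r\ge r_\theta$ we have $\fint_B|w|\lesssim\delta$. When $r=r_\theta$, it
follows that $|x|^2$ oscillates by $\lesssim\delta$ on $B\cap\Sigma$, while
$\fint_B||x|-1|\lesssim\delta$. This proves the second claim. Together with $|w_B|\lesssim\delta$,
it gives the first claim for $r\ge r_\theta$.
\end{proof}

For a Lipschitz function $p$ on $\Sigma$, consider the maximal Calder\'on commutator
\[
\Lambda_pf(x)=\sup_{\eps>0}\Big|\int_{|x-y|>\eps}\frac{p(x)-p(y)}{|x-y|^d}f(y)\,d\sigma(y)\Big| .
\]
It satisfies
\begin{equation}\label{eq:calderon}
\|\Lambda_pf\|_{L^s(\sigma)}\le C_s\operatorname{Lip}(p)\|f\|_{L^s(\sigma)}\qquad(1<s<\infty).
\end{equation}
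Indeed, let $\operatorname{Lip}(p)=1$. The image of $\sigma$ under the bi-Lipschitz map
$x\mapsto(x,p(x))$ is uniformly rectifiable in $\R^{d+1}$. Apply Theorem \ref{thm:known}(c) to an
odd homogeneous kernel that equals $t/|z|^d$ at points $(z,t)$ with $|t|\le|z|$. The two ways of
truncating differ by at most a multiple of $\mathcal Mf$, where $\mathcal M$ is the uncentered
Hardy--Littlewood maximal operator of $\sigma$.

The next lemma follows the pattern of Cohen's estimate \cite{Co} for Taylor remainders in $\R^n$.

\begin{lem}\label{lem:T}
The principal value operator $T$ with kernel
$t(x,y)=k(x-y)\cdot\big(\frac\kappa2(x+y)+w(y)\big)$ has norm $\lesssim\delta$ on $L^2(\sigma)$.
\end{lem}

\begin{proof}
The operator is bounded because $R$ is. For any ball $B$ of radius $r$ centered on $\Sigma$,
\begin{equation}\label{eq:split}
t(x,y)=\frac{\ell_B(x)-\ell_B(y)}{\omega_d|x-y|^d}+k(x-y)\cdot(w(y)-w_B).
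\end{equation}
Write $f=f_1+f_2$ with $f_1=f\mathbf 1_{2B}$, and put $a=\inf_{B\cap\Sigma}(\mathcal M|f|^{3/2})^{2/3}$.

\emph{The local part.} We claim that
\begin{equation}\label{eq:local}
\fint_B|Tf_1|\lesssim\delta a .
\end{equation}
For the second term of \eqref{eq:split} this follows from the boundedness of $R$ on $L^{6/5}$ and
the H\"older and John--Nirenberg inequalities. For the first term, let $x,y\in S:=2B\cap\Sigma$ and
apply Lemma \ref{lem:height} to $B(x,2|x-y|)\subset10B$. We get
\[
|\ell_B(x)-\ell_B(y)|\le g(x)|x-y|,\qquad g=C\delta+\mathcal M(|w-w_B|\mathbf 1_{10B}).
\]
The function $g$ is bounded, and $\fint_{2B}g^{12}\lesssim\delta^{12}$. For $m\ge0$ the sets
$U_m=\{x\in S:g(x)>2^m\delta\}$ thus satisfy $\sigma(U_m)\lesssim2^{-12m}\sigma(B)$, and they are
eventually empty. Let $q_m$ be a $2^m\delta$-Lipschitz function equal to $\ell_B$ on
$S\setminus U_m$. Put $q_{-1}=0$, $U_{-1}=S$ and $p_m=q_m-q_{m-1}$. Then $\ell_B$ is a finite sum of
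the $p_m$ on $S$, and $p_m$ vanishes on $S\setminus U_{m-1}$. Therefore, on $S$,
\[
\Lambda_{p_m}f_1\le\mathbf 1_{U_{m-1}}\Lambda_{p_m}f_1+\Lambda_{p_m}(\mathbf 1_{U_{m-1}}f_1).
\]
Use H\"older's inequality and \eqref{eq:calderon}, with $s=\frac32$ for the first summand and
$s=\frac65$ for the second. This gives
\[
\fint_B\Lambda_{p_m}f_1\lesssim2^m\delta\Big(\frac{\sigma(U_{m-1})}{\sigma(B)}\Big)^{1/6}a
\lesssim2^{-m}\delta a .
\]
Summing over $m$ proves \eqref{eq:local}.

\emph{The distant part.} Let $x,x'\in B$ and $y\in2^{l+1}B\setminus2^lB$, $l\ge1$, be points of
$\Sigma$. Lemma \ref{lem:height} and the bound $|w_B-w_{2^{l+1}B}|\lesssim l\delta$ give
$|\ell_B(x)-\ell_B(x')|\lesssim\delta r$ and $|\ell_B(x)-\ell_B(y)|\lesssim l\delta\,2^lr$. By
\eqref{eq:split},
\[
|t(x,y)-t(x',y)|\lesssim\frac{r}{(2^lr)^d}\big(l\delta+|w(y)-w_B|\big).
\]
By the H\"older and John--Nirenberg inequalities,
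$|Tf_2(x)-Tf_2(x')|\lesssim\sum_l l2^{-l}\delta a\lesssim\delta a$.

The sharp maximal function thus satisfies $(Tf)^\sharp\lesssim\delta(\mathcal M|f|^{3/2})^{2/3}$.
Taking $B\supset\Sigma$ in \eqref{eq:local} gives $\|Tf\|_{L^1}\lesssim\delta\|f\|$. We conclude by
the Fefferman--Stein inequality $\|F\|\lesssim\|F^\sharp\|+\|F\|_{L^1}$ on the bounded space of
homogeneous type $(\Sigma,\sigma)$; see \cite{Mar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Substituting $\eta=\kappa x+w$, the kernel \eqref{eq:KS} becomes
\[
k(x-y)\wedge\big(w(x)-w(y)\big)-k(x-y)\cdot\big(w(x)-w(y)\big)-2t(x,y).
\]
The first two terms are commutators of components of $R$ with components of $w$. Their norms are
$\lesssim\|w\|_*$, by the theorem of Coifman, Rochberg and Weiss on spaces of homogeneous type
\cite{CRW,BC}. Lemma \ref{lem:T} and \eqref{eq:gammaKS} now give $\gamma\lesssim\delta$.
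\end{proof}

\begin{cor}\label{cor:shell}
If $\Omega$ is bounded by a Jordan surface, there are $x_0$ and $r$ such that, up to null sets,
\[
B\big(x_0,(1-C_d\,\gamma(\Omega))r\big)\subset\Omega\subset B(x_0,r).
\]
\end{cor}

\begin{proof}
The inner ball is empty unless $\gamma$ is small, and the case $\gamma=0$ is Theorem
\ref{thm:ball}. Otherwise, by Theorem \ref{thm:lower} and Lemma \ref{lem:height}, a similarity puts
$\Sigma$ in the shell $||x|-1|\lesssim\gamma$. Then $\chi$ vanishes outside the shell and is
constant on the ball it encloses. This constant is $1$, since $|\Omega|\gtrsim1$ by Lemma
\ref{lem:ur}.
\end{proof}

\begin{rem}
The Jordan condition cannot be dropped from Theorem \ref{thm:lower}. Let $\Omega$ consist of two
unit balls whose centers are at a large distance $L$. The kernel \eqref{eq:KS} vanishes on each
sphere and is $O(L^{-n})$ between them, so $\gamma(\Omega)\lesssim L^{-n}$. On the other hand,
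$\|\eta-\kappa x\|_*$ is at least $|1-\kappa|$ and at least $|\kappa|(L/2-1)-1$. So
$\delta(\Omega)\ge\frac12$.
\end{rem}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $x\in\partial^*\Omega$ be a Lebesgue point of $g$ at which $Rg(x)$ exists. Put
$L=\eta(x)^\perp$ and $\mu_r(A)=r^{-n}\int_{x+rA}g\,d\sigma$. By De Giorgi's theorem, $\mu_r$ and
$|\mu_r|$ converge weakly to $g(x)\Hn|_L$ and $|g(x)|\Hn|_L$ as $r\to0$. Also
$|\mu_r|(B(0,s))\le C_xs^n$ for all $r,s>0$. We have
\[
(k*g\sigma)(x+rz)=\int k(z-y)\,d\mu_r(y).
\]
Fix a large $s$ and let $|z|\le s/2$. The region $|y|>s$ contributes $R_{sr}g(x)+O(C_x|z|/s)$. The
kernel $k$ can be approximated in $L^1_{\rm loc}$ by continuous functions. So, as $r\to0$, the
contribution of $|y|\le s$ converges in $L^1_{\rm loc}$ to
\[
g(x)\int_{L\cap B(0,s)}k(z-y)\,d\Hn(y)
=\tfrac12g(x)\eta(x)\operatorname{sgn}(z\cdot\eta(x))+O(|g(x)||z|/s).
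\]
Let $r\to0$ and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schur}]
We expand the multiplier in exponentials, a device used by Janson \cite{Ja}. Let $\zeta$ be a
smooth cutoff equal to $1$ on $B(0,2)$, and write $(m\zeta)(z)=\int h(\xi)e^{i\xi\cdot z}d\xi$. By
homogeneity, $|h(\xi)|\le C_m(1+|\xi|)^{-d-a}$. So $(1+|\xi|)h$ is integrable, and
$\int h=m(0)=0$. With $e_\xi(x)=e^{i\xi\cdot x/r}$ we have, for $x,y\in B$,
\[
m(x-y)=r^a\int h(\xi)\big(e_\xi(x-y)-1\big)\,d\xi .
\]
For $\sigma$-a.e.\ $x$ the density of $\sigma$ at $x$ is finite, so
$\int|x-y|^{1-n}d\sigma(y)<\infty$. If $f$ is bounded and supported in $B$, Fubini's theorem
therefore gives, for a.e.\ $x\in B$,
\[
\int m(x-y)t(x,y)f(y)\,d\sigma(y)=r^a\int h(\xi)\big(e_\xi T(e_{-\xi}f)-Tf\big)(x)\,d\xi .
\]
By Minkowski's inequality, the right side has norm at most $2r^a\|h\|_{L^1}\|T\|\,\|f\|$.
\end{proof}

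\end{document}
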